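\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Zspace}{\mathbb Z}
\newcommand{\Rspace}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Bars}{\mathrm{Bar}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exend}{\hspace*{\fill}$\Diamond$}

\title[The price of cancellations]{The price of cancellations that preserve the manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
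Persistent homology sorts the critical points of a function into signal and noise, and the noise can always be canceled algebraically.
On a surface it can also be removed by a perturbation of the function that is no larger than stability demands.
We determine how much larger the perturbation must be in dimension $d\geq 6$.
If the level sets are simply connected, then every simplification of the integral Morse complex within tolerance $\delta$ is matched by a Morse function on the same manifold within distance $15d\delta$.
A factor linear in $d$ is necessary, and without a condition on fundamental groups no factor suffices.
For torsion-free functions on the sphere in which every pair is noise, the best factor is governed by the vanishing curve of the Adams--Novikov spectral sequence.
It is $\Omega(\sqrt d)$ and $o(d)$, and the latter bound is equivalent to a form of the nilpotence theorem of stable homotopy theory.
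\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Persistent homology pairs the critical points of a function and ranks the pairs by their difference in value.
Pairs with a small difference are regarded as noise, and a basic question is whether the noise can be removed: is there a nearby function, on the same domain, that has only the other critical points?
By the stability theorem \cite{CEH07}, a perturbation of size $\delta$ cannot remove a pair whose persistence exceeds $2\delta$.
On surfaces this is the only restriction.
The problem was posed by Edelsbrunner, Morozov and Pascucci \cite{EMP06}, who gave a first solution for surfaces.
Bauer, Lange and Wardetzky \cite{BLW12} then proved, in a discrete setting, that one perturbation of size $\delta$ removes all pairs of persistence at most $2\delta$.

\smallskip
Above dimension two, the Poincar\'e homology sphere shows that some pairs cannot be removed at all, and in $\Rspace^3$ the simplification of a sublevel set is NP-hard \cite{ABDGL15}.
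Sufficient conditions for the removal of individual pairs are given in \cite{LFLM26}.
Edelsbrunner, Lipi\'nski, Mrozek and Soriano-Trigueros \cite{ELMS} avoid the difficulties by allowing the space to change.
In a Lefschetz complex, all pairs can be canceled in the order of their persistence, and a poset records the dependencies.
They ask where these algebraic cancellations part ways with the ones that preserve the space or its homotopy type, and what remains of the theory over a ring \cite[Sections 9.3 and 9.6]{ELMS}.

\smallskip
We answer the first question quantitatively for manifolds of dimension $d\geq6$, and the answer requires integer coefficients.
One obstacle, the fundamental group of the level sets, can make simplification arbitrarily expensive.
Once it is excluded, the algebraic and the geometric problem are equivalent up to a factor $\Theta(d)$ in the tolerance.
To our knowledge, this is the first guarantee of its kind above dimension two.
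The factor is caused by homotopy groups of spheres, and the connection is close.
For functions on the sphere that consist of noise only, we bound the best factor from both sides by a function known from chromatic homotopy theory.
That the factor is then sublinear in $d$ turns out to be a restatement of the vanishing-curve form of the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS88}.

\smallskip
The geometric tools are classical.
We use Smale's handle theory \cite{Sma62,Mil65} and the engulfing argument of Penrose, Whitehead and Zeeman \cite{PWZ61}.
Improving a hypersurface by exchanging handles, one index at a time, goes back to Browder and Levine \cite{BrLe66}, and turning small algebra into small geometry is the theme of Quinn's controlled $h$-cobordism theorem \cite{Qui79}.
A loss of one step per dimension is familiar from the ghost lemma \cite{Chr98} and the approximate nerve theorem \cite{GoSk18}; see also the persistent Whitehead theorem \cite{LaSc23}.
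The normal form of a Morse complex is due to Barannikov \cite{Bar94}, and its dependence on the coefficients is studied in \cite{ObYo23,PuTe23}.
Our contributions are the comparison of the two optimization problems, the matching lower bound, and the link to nilpotence.

\smallskip
Section~\ref{sec:2} describes the results informally, and Section~\ref{sec:3} collects background on filtered complexes and handles.
Section~\ref{sec:4} shows which subcomplexes can be cut out of the manifold, and Section~\ref{sec:5} uses these cuts to prove the upper bound.
The lower bounds are in Section~\ref{sec:6}, and functions that consist of noise are treated in Section~\ref{sec:7}.
Section~\ref{sec:9} lists what is left open.

\section{Overview of the Main Results}
\label{sec:2}

Throughout, $M$ is a closed connected smooth manifold of dimension $d\geq6$, Morse functions have distinct critical values, $\|\cdot\|$ is the maximum norm, and $M_t=f^{-1}(-\infty,t]$.

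\subsection{Three Counts}
\label{sec:2.1}

Given a Morse function $f\colon M\to\Rspace$ and a tolerance $\delta>0$, there are three ways to count the critical points that are not noise:
\begin{itemize}
  \item $\Geo_\delta(f)$ is the least number of critical points of a Morse function $g$ on $M$ with $\|f-g\|\leq\delta$;
  \item $\Alg_\delta(f)$ is the least number of cells of a filtered complex over $\Zspace$ that is $\delta$-interleaved with the Morse complex of $f$ (Definition~\ref{dfn:interleaving});
  \item $\Bars_\delta(f)$ is the number of finite endpoints of the bars longer than $2\delta$ in the barcode of $f$ over a given field.
\end{itemize}
The first preserves the manifold, and the second only its algebra.
Stability gives $\Bars_\delta\leq\Alg_\delta\leq\Geo_\delta$.
We call $f$ \emph{torsion-free} if all groups $H_*(M_t,M_s;\Zspace)$ are torsion-free.
This is the case in which the barcode does not depend on the field, and then $\Bars_\delta=\Alg_\delta$.
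We say that $f$ has \emph{simply connected levels} if every non-empty regular level set is connected and simply connected.

\subsection{The Price of Preserving the Manifold}
\label{sec:2.2}

If $f$ has simply connected levels, then
\begin{equation}
  \label{eq:main}
  \Geo_{15d\delta}(f)\;\leq\;\Alg_\delta(f)\;\leq\;\Geo_\delta(f)
\end{equation}
for all $\delta>0$ (Theorem~\ref{thm:realization}).
If $f$ is also torsion-free, then a perturbation of size $2d\delta$ leaves no more critical points than the long bars have endpoints (Theorem~\ref{thm:shallow}).
Neither $15d$ nor $2d$ can be replaced by a number below $\lfloor(d-10)/14\rfloor$, even on the sphere (Theorem~\ref{thm:linear}).
No factor works if we drop the condition on the levels, or if we replace $\Alg_\delta$ by the largest value of $\Bars_\delta$ over all fields (Corollary~\ref{cor:unbounded}).
The next example shows where the factor comes from.

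\begin{example}[two Hopf maps]
  \label{ex:hopf}
  Write $\eta\colon S^{n+1}\to S^n$ for the suspended Hopf map.
  At time $0$, create a $4$-sphere $u$ and attach a $6$-cell $y$ to it along $\eta$.
  At time $1$, wedge on a $3$-sphere $x$ and attach a $5$-cell $v$ along $u-x\circ\eta$.
  The only non-zero incidence is $\partial v=u$, so $(u,v)$ is a pair of persistence $1$, and canceling it leaves $y$ at time $0$ and $x$ at time $1$.
  Algebraically, the two are unrelated.
  In the space, however, the cancellation attaches $y$ to $x$ along $\eta\circ\eta$, which is not null-homotopic.
  So $y$ must wait for $x$, and the two cells have to trade places in the filter.
  \exend
\end{example}

For the lower bound, we chain $\Omega(d)$ such reversals.
For the upper bound, we make room for all of them at once, by delaying each critical point in proportion to its index.

\subsection{Pure Noise}
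\label{sec:2.3}

The chain of reversals needs long bars.
Suppose now that there are none, other than the infinite bars of the minimum and the maximum.
Let $\sigma(d)$ be the infimum of the numbers $c$ with the following property: every torsion-free Morse function on $S^d$ with simply connected levels, whose finite bars have length at most $2\delta$, is within $c\delta$ of a Morse function with two critical points.
Let $\nu(n)$ be the height at which the Adams--Novikov filtration vanishes in the first $n$ stems (Definition~\ref{dfn:nu}).
Theorem~\ref{thm:noise} states that
\begin{equation}
  \label{eq:noise}
  \nu(\lfloor d/4\rfloor-2)\;\leq\;\sigma(d)\;\leq\;O(\nu(d)\log^2d),
\end{equation}
and that $\sigma(d)$ is $\Omega(\sqrt d)$ and $o(d)$.
Pure noise is thus cheaper to remove than noise mixed with signal, but its price is still unbounded.

\section{Preliminaries}
\label{sec:3}

\subsection{Filtered Complexes}
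\label{sec:3.1}

A \emph{filtered complex} is a finitely generated free chain complex $C$ over $\Zspace$ with a basis of \emph{cells}, each having a dimension and a real \emph{value}, such that the cells of value at most $t$ span a subcomplex $C^t$, for every $t$.
This is a Lefschetz complex over $\Zspace$ whose filter need not be injective.
The Morse complex $C(f)$ is an example.
A subgroup is \emph{saturated} if the quotient is torsion-free.
Any subgroup $B\subseteq C_j$ is filtered by the subgroups $B^t=B\cap C^t$, which are saturated in $B$, so $B$ has a basis that contains a basis of each $B^t$.

\begin{definition}[interleaving]
  \label{dfn:interleaving}
  A homomorphism $C\to E$ has \emph{shift} $r$ if it maps $C^t$ into $E^{t+r}$ for all $t$.
  Filtered complexes $C$ and $E$ are \emph{$\delta$-interleaved} if there are chain maps $\varphi\colon C\to E$ and $\psi\colon E\to C$ of shift $\delta$ such that $\psi\varphi$ and $\varphi\psi$ are homotopic to the identities by chain homotopies of shift $2\delta$.
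\end{definition}

If $\|f-g\|\leq\delta$, then cellular approximation of the identity of $M$, one sublevel set at a time, shows that $C(f)$ and $C(g)$ are $\delta$-interleaved.
Hence $\Alg_\delta\leq\Geo_\delta$.
Tensoring an interleaving with a field and applying algebraic stability \cite{BaLe15} gives $\Bars_\delta\leq\Alg_\delta$.

\smallskip
As in \cite{ELMS}, a pair of cells $(x,y)$ is \emph{shallow} if $x$ is the last facet of $y$ and $y$ is the first cofacet of $x$.
A \emph{unit pair} is a complex with two cells and $\partial y=x$.

\begin{lemma}[cancellation over the integers]
  \label{lem:normal}
  Let $C$ be a filtered complex with distinct values.
  A shallow pair with incidence $\pm1$ splits off as a unit pair, after a change of basis that preserves the filtration.
  If $f$ is torsion-free, then $C(f)$ splits in this way into unit pairs and single cells.
\end{lemma}
\begin{proof}
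  Replace $x$ by $\partial y$, and subtract from every other cofacet of $x$ the multiple of $y$ that removes $x$ from its boundary.
  This preserves the filtration because the pair is shallow.
  The cells other than $\partial y$ and $y$ now span a subcomplex, since $\partial\partial=0$ keeps $y$ out of their boundaries.

  If $\partial\neq0$, the first cell $y$ with non-zero boundary forms a shallow pair with its last facet $x$.
  The pair spans a direct summand of the subquotient formed by the cells from $x$ to $y$.
  If the homology of that subquotient is torsion-free, the incidence is $\pm1$.
  Direct summands inherit the absence of torsion, so we can iterate.
\end{proof}

In the torsion-free case, the summands are the bars of $f$ over every field.
Dropping the pairs of persistence at most $2\delta$ gives a $\delta$-interleaved complex, so $\Alg_\delta(f)=\Bars_\delta(f)$.

\subsection{Handles}
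\label{sec:3.2}

Attaching a handle of index between $2$ and $d-3$ to a simply connected level leaves a simply connected level.
We also use the following standard facts; see \cite{Sma62} and \cite[Sections 4--7]{Mil65}.

\begin{proposition}[handle calculus]
  \label{prop:handles}
  Let $W$ be a cobordism of dimension $d\geq6$ between simply connected manifolds $V$ and $V'$, built on $V$ from handles of indices $2$ to $d-2$, with chain complex $Q$.
  The handles can be ordered by index, and then:
  \begin{itemize}
    \item[(i)] any basis of $Q_j$ can be realized by sliding the $j$-handles;
    \item[(ii)] the attaching spheres of the $(j+1)$-handles can be isotoped so that all intersections of any one of them with any one belt sphere of a $j$-handle have the same sign;
    \item[(iii)] $W$ has a decomposition with no more $j$-handles, for each $j$, than any free complex with homology $H_*(W,V)$ has cells of dimension $j$. \qed
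  \end{itemize}
\end{proposition}

Part (ii) is the Whitney trick.
Part (iii) follows by putting $Q$ into Smith normal form with (i) and canceling the unit entries with (ii).

\section{Cuts}
\label{sec:4}

In this section, $f$ has simply connected levels.
It therefore has one minimum, one maximum, and no critical point of index $1$ or $d-1$.
Fix a small $\eps>0$ and regular values $a<b$, within $\eps$ of the minimum and the maximum, that enclose all other critical values.
In Sections~\ref{sec:4}, \ref{sec:5} and \ref{sec:7} we read $M_t$ as $M_a$ for $t\leq a$ and as $M_b$ for $t\geq b$.
The handles between $M_a$ and $M_b$ have indices $2$ to $d-2$.
They span the \emph{inner complex} $C$, which is $C(f)$ without the minimum and the maximum.

\subsection{Realizing Subcomplexes}
\label{sec:4.1}

A \emph{cut} is a union $X$ of $M_a$ with an initial segment of the handles, such that $\partial X$ is simply connected.
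It \emph{realizes} the subcomplex spanned by these handles.
For example, $M_t$ realizes $C^t$ if $t$ is regular.
We will apply Proposition~\ref{prop:handles} to the cobordism between two cuts.
Such moves leave all cuts outside this cobordism in place.
They change $C$ only by a change of basis that preserves the subcomplexes of these cuts, and we use it to identify the old complex with the new one.

\begin{lemma}[two undecided dimensions]
  \label{lem:skeletal}
  Let $X\subseteq X''$ be cuts that realize $D\subseteq D''$.
  Let $D'$ be a saturated subcomplex between them, with $D'_j=D''_j$ for $j<k-1$ and $D'_j=D_j$ for $j>k$.
  Then $D'$ is realized by a cut between $X$ and $X''$.
\end{lemma}
\begin{proof}
  Order the handles between $X$ and $X''$ by index.
  By Proposition~\ref{prop:handles}~(i), we may assume that $D'/D$ is spanned by a subset of them, which we call \emph{selected}.
  Since $D'$ is a subcomplex, a selected $k$-handle has incidence zero with every unselected $(k-1)$-handle.
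  By Proposition~\ref{prop:handles}~(ii), we may assume that the corresponding spheres are disjoint.
  So all selected handles can be attached before all unselected ones.
  If $k\leq d-3$, the level after the selected handles arises from $\partial X$ by handles of indices $2$ to $d-3$.
  Otherwise, it arises from $\partial X''$ by dual handles of indices $2$ and $3$.
  Either way it is simply connected.
\end{proof}

The next result is the geometric core of the upper bound.
It allows a free choice in every dimension, provided the choices in dimensions $j$ and $j+2$ concern disjoint ranges of values, with the higher dimension at the lower values.

\begin{proposition}[staircase]
  \label{prop:staircase}
  Let $s_1\geq s_2\geq\ldots\geq s_{d-1}$ be regular values, and let $D\subseteq C$ be a saturated subcomplex with
  \begin{equation}
    \label{eq:staircase}
    C_j^{s_{j+1}}\;\subseteq\;D_j\;\subseteq\;C_j^{s_{j-1}}\qquad\text{for }2\leq j\leq d-2 .
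  \end{equation}
  Then $D$ is realized by a cut $X$ with $M_{s_{d-1}}\subseteq X\subseteq M_{s_1}$.
\end{proposition}
\begin{proof}
  For $1\leq k\leq d-1$, define $D[k]$ by
  \[
    D[k]_j=\begin{cases} D_j & \text{if } j>k,\\ D_k\cap C_k^{s_k} & \text{if } j=k,\\ C_j^{s_k} & \text{if } j<k.\end{cases}
  \]
  By \eqref{eq:staircase}, we have $D_j\subseteq C^{s_k}$ for $j>k$, so $D[k]$ is a subcomplex of $C^{s_k}$.
  It is saturated because intersections of saturated subgroups are saturated.
  The first inclusion in \eqref{eq:staircase}, for $j=k-1$, gives $D[k]\subseteq D[k-1]$.
  Furthermore, $D[k-1]$ agrees with $D[k]$ in dimensions above $k$, and with $C^{s_{k-1}}$ in dimensions below $k-1$.
  So if $D[k]$ is realized by a cut inside $M_{s_k}$, then Lemma~\ref{lem:skeletal} realizes $D[k-1]$ by a larger cut inside $M_{s_{k-1}}$.
  The induction starts with $D[d-1]=C^{s_{d-1}}$ and ends with $D[1]=D$.
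\end{proof}

\subsection{From Cuts to Functions}
\label{sec:4.2}

Given $L>0$, set $u_i=a+(i-1)L$, and let $m$ be the first index with $u_m\geq b$.

\begin{lemma}[assembly]
  \label{lem:assembly}
  Let $X_0,\ldots,X_m$ be compact smooth $d$-dimensional submanifolds with $M_{u_i}\subseteq X_i\subseteq M_{u_{i+1}}$, so that $X_0=M_a$ and $X_m=M_b$.
  If $X_i$ is obtained from $X_{i-1}$ by attaching $n_i$ handles, then there is a Morse function $g$ with $2+\sum n_i$ critical points and $\|f-g\|\leq L+2\eps$.
\end{lemma}
\begin{proof}
  After a small push, the boundaries of the $X_i$ are disjoint.
  Between $\partial X_{i-1}$ and $\partial X_i$, the values of $f$ are within $L$ of $u_i$.
  There we take a Morse function with $n_i$ critical points, rescaled to be nearly constant with value $u_i$.
  In a thin collar of $\partial X_i$, where $f$ is within $L$ of both $u_i$ and $u_{i+1}$, we let $g$ climb from one value to the other.
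  On the two remaining balls, we extend $g$ nearly constantly, with one critical point each.
\end{proof}

\section{Realizing Algebraic Simplifications}
\label{sec:5}

An interleaving is only a homotopy equivalence, while Proposition~\ref{prop:staircase} needs subcomplexes.
We bridge the gap by adding unit pairs of persistence zero, which cost nothing geometrically.

\begin{lemma}[splitting off the noise]
  \label{lem:splitting}
  Let $C$ and $E$ be $\delta$-interleaved filtered complexes with cells of dimensions $2$ to $d-2$.
  There is a direct sum $P$ of unit pairs in these dimensions, each having both cells at the value of a cell of $E$, such that $C'=C\oplus P$ decomposes as
  \[
    C'=\iota E\oplus B\oplus\gamma B .
  \]
  Here $\iota\colon E\to C'$ is an injective chain map of shift $\delta$, $B$ is a graded group of cycles, and $\gamma\colon B\to C'$ has shift $6\delta$ and satisfies $\partial\gamma=1$.
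  Every $x\in C'^{\,t}$ is of the form $\iota e+z+\gamma z'$ with $e\in E^{t+9\delta}$ and $z,z'\in B^{t+9\delta}$.
\end{lemma}
\begin{proof}
  Let $\varphi,\psi$ be the interleaving, with $1-\varphi\psi=\partial h+h\partial$ and $1-\psi\varphi=\partial h'+h'\partial$.
  For each cell $e$ of $E$ with $\dim e\leq d-3$, let $P$ have cells $p(e)$ and $q(e)$ of dimensions $\dim e$ and $\dim e+1$, both with the value of $e$, and $\partial q(e)=p(e)$.
  Extend $p$ and $q$ linearly, setting them to zero in dimension $d-2$.
  Define $\iota\colon E\to C'$ and $\rho\colon C'\to E$ by
  \[
    \iota e=\psi e+p(e)+q(\partial e),\qquad \rho|_C=\varphi,\qquad \rho\,q(e)=he,\qquad \rho\,p(e)=\partial he .
  \]
  These are chain maps of shifts $\delta$ and $2\delta$.
  Since $h$ vanishes in dimension $d-2$, we have $\rho\iota=\varphi\psi+\partial h+h\partial=1$ in all dimensions.
  So $C'=\iota E\oplus\ker\rho$, and the projection $\pi=1-\iota\rho$ onto $\ker\rho$ has shift $3\delta$.

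  \smallskip
  Let $B$ be the group of cycles in $\ker\rho$, and let $z\in B^t$.
  Write $z=c+\partial w$, with $c\in C^t$ a cycle and $w\in P^t$.
  From $\rho z=0$ we get $\varphi c=-\partial\rho w$, and hence $c=\psi\varphi c+\partial h'c=\partial(h'c-\psi\rho w)$.
  So $z=\partial y$ for some $y\in C'^{\,t+3\delta}$, and $z=\pi z=\partial\pi y$ with $\pi y\in\ker\rho\cap C'^{\,t+6\delta}$.
  Choosing such a preimage for each element of a filtered basis of $B$ defines $\gamma$, and $\ker\rho=B\oplus\gamma B$.
  Finally, for $x\in C'^{\,t}$ take $e=\rho x$, $z'=\partial\pi x$ and $z=\pi x-\gamma z'$.
\end{proof}

\begin{theorem}[realization]
  \label{thm:realization}
  Let $f$ be a Morse function with simply connected levels on a closed manifold of dimension $d\geq6$.
  Then $\Geo_{15d\delta}(f)\leq\Alg_\delta(f)$ for every $\delta>0$.
\end{theorem}
\begin{proof}
  Let $E$ be $\delta$-interleaved with $C(f)$ and have $\Alg_\delta(f)$ cells.
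  We first bring it into the range of the inner complex.
  In both complexes, discard the dimensions below $2$ and replace the $2$-chains by the $2$-cycles.
  Chain maps and homotopies restrict, so the results are still $\delta$-interleaved.
  Do the same at the top, by applying this operation to the dual complexes, in which dimensions and values are negated.
  This turns $C(f)$ into $C$, and it leaves $E$ with cells of dimensions $2$ to $d-2$.
  Since $E$ had non-zero homology in dimensions $0$ and $d$, it now has at most $\Alg_\delta(f)-2$ cells.
  Next, clamp the values of $E$ to a closed interval in $(a,b)$ that contains all values of $C$.
  Clamping is monotonic and does not increase distances, so it preserves the interleaving.

  \smallskip
  Apply Lemma~\ref{lem:splitting}, and create a canceling pair of handles for each unit pair of $P$, at its value.
  The inner complex becomes $C'$.
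  Set $L=15(d-2)\delta$.
  For $0\leq i\leq m$, define
  \[
    s_j=u_{i+1}-15(j-1)\delta\qquad\text{and}\qquad t_j=s_j-6\delta ,
  \]
  so that $s_1=u_{i+1}$ and $s_{d-1}=u_i$.
  We choose $a$ such that no $s_j$ is the value of a cell.
  Let
  \[
    T(i)=\bigoplus_jE_j^{t_j},\qquad
    D(i)=\iota T(i)\oplus\bigoplus_j\bigl(B_j^{t_j}\oplus\gamma B_j^{t_j}\bigr).
  \]
  Because $t_j$ decreases with $j$, $T(i)$ is a subcomplex of $E$, and $D(i)$ is a saturated subcomplex of $C'$.
  The $j$-chains of $D(i)$ have value at most $t_{j-1}+6\delta=s_{j-1}$.
  By the last statement of Lemma~\ref{lem:splitting}, $D(i)$ contains all $j$-chains of value at most $t_j-9\delta=s_{j+1}$.
  So \eqref{eq:staircase} holds, and $D(i)$ is realized by a cut $X_i$ between $M_{u_i}$ and $M_{u_{i+1}}$.
  These constructions take place in disjoint ranges of values and do not interfere with each other.

  \smallskip
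  The summands that come from $B$ are acyclic in $D(i)/D(i-1)$, so
  \[
    H_*(X_i,X_{i-1})\cong H_*(D(i)/D(i-1))\cong H_*(T(i)/T(i-1)).
  \]
  By Proposition~\ref{prop:handles}~(iii), $X_i$ is obtained from $X_{i-1}$ with no more handles than $T(i)/T(i-1)$ has cells.
  In total this is at most the number of cells of $E$.
  Lemma~\ref{lem:assembly} with $\eps\leq\delta$ completes the proof.
\end{proof}

\begin{remark}
  The function itself may have small critical points of any index.
  It suffices that $\|f-f_0\|\leq\delta$ for some $f_0$ with simply connected levels, because then
  $\Geo_{(30d+1)\delta}(f)\leq\Geo_{30d\delta}(f_0)\leq\Alg_{2\delta}(f_0)\leq\Alg_\delta(f)$.
\end{remark}

For the cancellations of \cite{ELMS}, the splitting is already given, and the constant improves.

\begin{theorem}[shallow cancellations on the manifold]
  \label{thm:shallow}
  Let $f$ be as in Theorem~\ref{thm:realization}.
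  If a sequence of cancellations of shallow pairs, each with incidence $\pm1$ and persistence at most $2\delta$, reduces $C(f)$ to $n$ cells, then $\Geo_{2d\delta}(f)\leq n$.
  If $f$ is torsion-free, then $\Geo_{2d\delta}(f)\leq\Bars_\delta(f)$.
\end{theorem}
\begin{proof}
  In both cases, Lemma~\ref{lem:normal} writes $C$ as the direct sum of a complex $E$ and unit pairs of persistence at most $2\delta$, where $E$ has two cells fewer than the claimed bound.
  Set $L=2(d-2)\delta$ and $s_j=u_{i+1}-2(j-1)\delta$.
  Let $T(i)=\bigoplus_jE_j^{s_{j+1}}$, and let $D(i)$ be the sum of $T(i)$ and all unit pairs $(x,y)$ in which $x$ has dimension $j$ and value at most $s_{j+1}$, for some $j$.
  Then $y$ has value at most $s_j$, so \eqref{eq:staircase} holds.
  The rest of the previous proof applies unchanged.
\end{proof}

\section{Obstacles}
\label{sec:6}

All our examples are on the standard sphere, and they come from CW complexes.
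A CW complex is \emph{filtered} if its cells have distinct values and each is attached to cells of smaller value and dimension.

\subsection{Thickenings and Telescopes}
\label{sec:6.1}

The first lemma is a filtered version of the trivial thickening \cite{Wal66}.

\begin{lemma}[thickening]
  \label{lem:thickening}
  Let $K$ be a finite, contractible, filtered CW complex with one vertex, and let $d\geq\max\{6,2\dim K+2\}$.
  There is a Morse function $f$ on $S^d$ whose critical points are a maximum and one point for each cell of $K$, with the same dimension and value.
  Below the maximum, the sublevel sets of $f$ are homotopy equivalent to those of $K$, compatibly with the inclusions.
  If $K$ has no edges, then $f$ has simply connected levels.
\end{lemma}
\begin{proof}
  We build a parallelizable handlebody $N$, one cell at a time.
  Let the next cell have dimension $j$.
  By general position, its attaching map is homotopic to an embedding into $\partial N$.
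  The normal bundle is stably trivial and of rank $d-j>j$.
  So it is trivial, and it has a framing for which $N$ stays parallelizable when we attach the handle.
  In the end, $N$ is contractible, and $\partial N$ is simply connected because all indices are at most $d-3$.
  By the $h$-cobordism theorem, $N$ is a ball.
  We identify it with a hemisphere and put the maximum in the other one.
  The last claim follows from the first sentence of Section~\ref{sec:3.2}.
\end{proof}

\begin{lemma}[telescope]
  \label{lem:telescope}
  Let $Y_0\to Y_1\to\ldots\to Y_s$ be cellular maps between finite complexes with one vertex and dimension at most $k$.
  Suppose that each map is zero on reduced homology over every field, and that the composition is not null-homotopic.
  Let $d\geq2k+4$ and $c<s+1$.
  Then there are $\delta>0$ and a Morse function $f$ on $S^d$ whose finite bars, over every field, have length at most $2\delta$, but $\Geo_{c\delta}(f)>2$.
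  If no $Y_i$ has edges, then $f$ has simply connected levels.
  If all cellular boundaries and all maps on reduced cellular chains vanish, then $f$ is torsion-free.
\end{lemma}
\begin{proof}
  Let $K$ be the reduced mapping telescope of the sequence, extended by a last map to a point $Y_{s+1}$.
  Give the vertex the value $-1$.
  Place the cells of $Y_i$, followed by the cylinder cells over $Y_{i-1}$, in the interval $[i,i+\eps]$.
  The sublevel set at $t\in[i+\eps,i+1)$ is homotopy equivalent to $Y_i$, so all finite bars have length at most $2\delta=1+\eps$.
  Under the last assumption, each cell of $Y_i$ forms a unit pair with its cylinder.
  Let $f$ be the thickening of $K$.

  \smallskip
  Suppose that $g$ has two critical points and $\|f-g\|\leq c\delta$.
  Then $g^{-1}(-\infty,\eps+c\delta]$ lies between $M_\eps$ and $M_{\eps+2c\delta}$, and $\eps+2c\delta<s+1$ for small $\eps$.
  This sublevel set of $g$ is neither empty nor the whole sphere, so it is contractible.
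  Hence $Y_0\to Y_s$ is null-homotopic, a contradiction.
\end{proof}

\begin{corollary}[two unbounded obstacles]
  \label{cor:unbounded}
  Let $c$ be arbitrary.
  \begin{itemize}
    \item[(i)] For $d\geq6$, there are $\delta>0$ and a torsion-free $f$ on $S^d$ with $\Alg_\delta(f)=2<\Geo_{c\delta}(f)$.
    \item[(ii)] For $d\geq10$, there are $\delta>0$ and an $f$ on $S^d$ with simply connected levels such that $\Bars_\delta(f)=2<\Geo_{c\delta}(f)$ over every field.
  \end{itemize}
\end{corollary}
\begin{proof}
  Take $s>c$.
  For (i), let each $Y_i$ be a wedge of two circles, $x$ and $y$, and map them to $xyx^{-1}y^{-1}$ and $x^{-1}y^{-1}xy$.
  These words do not commute, so the map is injective on the fundamental group, and it is zero on chains.
  For (ii), let each $Y_i$ be the suspension $S^2\cup e^3$ with $H_2=\Zspace/2^{s+1}\Zspace$, and let each map be twice the identity.
  It is zero on reduced homology over every field, but its $s$-th power is not zero on $H_2$.
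\end{proof}

\subsection{A Linear Lower Bound}
\label{sec:6.2}

We now chain the reversals of Example~\ref{ex:hopf}.
Consecutive links use different primes, which keeps them from obstructing each other.

\begin{theorem}[linear lower bound]
  \label{thm:linear}
  Let $d\geq24$ and $c<\lfloor(d-10)/14\rfloor$.
  There are $\delta>0$ and a torsion-free Morse function $f$ on $S^d$ with simply connected levels such that $\Geo_{c\delta}(f)>\Bars_\delta(f)=\Alg_\delta(f)$.
\end{theorem}
\begin{proof}
  For $n\geq3$, the classes $\eta\in\pi_{n+1}(S^n)$ and $\eta^2\in\pi_{n+2}(S^n)$ have order $2$, and for $n\geq4$ there is a class $\alpha\in\pi_{n+3}(S^n)$ of order $3$ \cite{Tod62}.
  All three are suspensions, so following one of them by a map of degree $q$ multiplies it by $q$.
  Also, if an $n$-cell is attached along a class that is annihilated by $q$, then the exact homotopy sequence of the pair gives a map from $S^n$ to the resulting complex that has degree $q$ on this cell.

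  \smallskip
  \emph{The complex.}
  Let $m=\lfloor(d-10)/14\rfloor$.
  Let $G_0=S^3$, with top cell $x_0$, and let $\tau_0$ be its identity.
  For $1\leq j\leq m$, we construct $G_j$ from three cells:
  \begin{itemize}
    \item a sphere $w_j$ of dimension $7j-3$;
    \item a cell $y_j$ of dimension $7j-1$, attached to $w_j$ along $\eta$;
    \item a cell $x_j$ of dimension $7j+3$, attached along $\lambda_j\circ\alpha$, in which the map $\lambda_j\colon S^{7j-1}\to w_j\cup y_j$ has degree $2$ on $y_j$.
  \end{itemize}
  Let $\tau_j\colon S^{7j+3}\to G_j$ have degree $3$ on $x_j$.
  Let $K$ be the wedge of the $G_j$, together with cells $v_j$ of dimension $7j-2$ attached along $w_j-\tau_{j-1}\circ\eta$, for $1\leq j\leq m$.
  The only non-zero cellular boundaries are $\partial v_j=w_j$.

  The cell $v_j$ is a homotopy from $w_j$ to $\tau_{j-1}\circ\eta$.
  Removing both cells, for all $j$, gives a complex $K'\simeq K$ whose cells are the vertex and $x_0,y_1,x_1,\ldots,y_m,x_m$.
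  In $K'$, the attaching map of $y_j$ projects to $\eta^2\neq0$ on the sphere of $x_{j-1}$, and that of $x_j$ projects to $2\alpha\neq0$ on the sphere of $y_j$.

  \smallskip
  \emph{The filter.}
  Give the vertex the value $-m-1$.
  Place the cells of $G_j$, followed by $v_{j+1}$, in $[-j,-j+\eps]$.
  Then add the reduced cone over $K$, with its cells in $[R,R+\eps]$ for $R=4m+8$.
  The result is contractible and has dimension $7m+4$.
  Let $f$ be its thickening in $S^d$.
  The chain complex splits into the vertex and unit pairs.
  These are the pairs $(w_j,v_j)$ of persistence at most $1+\eps$, the pairs formed by the cones over $w_j$ and $v_j$ of persistence at most $\eps$, and $2m+1$ long pairs born at the $x_j$ and $y_j$.
  So $f$ is torsion-free, and $\Bars_\delta(f)=4m+4$ for $2\delta=1+\eps$.
  Choose $\eps$ so small that $2c\delta<m-\eps$.

  \smallskip
  \emph{The contradiction.}
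  Suppose that $g$ has at most $4m+4$ critical points and $r=\|f-g\|\leq c\delta$.
  By stability, the critical points of $g$ correspond to the endpoints of the long bars of $f$, with the same indices and with values that differ by at most $r$.
  So $Y=g^{-1}(-\infty,R/2]$ has the homotopy type of a filtered CW complex with one cell for each cell of $K'$.
  It lies between $M_{R/4}$ and $M_{3R/4}$, and the inclusion between these two is a homotopy equivalence.
  Hence $H_*(M_{R/4})\to H_*(Y)$ is a split injection between free groups of equal rank.
  Both spaces are simply connected, so $K'\simeq Y$.

  No two cells have equal or consecutive dimensions.
  A cellular homotopy equivalence $K'\to Y$ therefore has degree $\pm1$ on each cell, and it induces homotopy equivalences between the subquotients of the skeleta.
  Consider two consecutive cells in the list $x_0,y_1,\ldots,x_m$, of dimensions $k<l$.
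  In $K'$, their subquotient is $S^k\cup_\theta e^l$ with $\theta\neq0$.
  This is not homotopy equivalent to $S^k\vee S^l$, because its homotopy group in dimension $l-1$ is a proper quotient of the finite group $\pi_{l-1}(S^k)$.
  So in $Y$, the $l$-cell comes after the $k$-cell.
  Following the list, the critical point of $g$ that corresponds to $x_m$ is higher than the one that corresponds to $x_0$.
  But the former has value at most $-m+\eps+r$ and the latter has value at least $-r$.
  This contradicts $2r<m-\eps$.
\end{proof}

In the cellular complex of this construction, every birth-death pair is shallow.
The depth poset of \cite{ELMS} has no relations, so the obstacle is invisible to it.

\section{Pure Noise and Nilpotence}
\label{sec:7}

\subsection{The Vanishing Curve}
\label{sec:7.1}

Let $\Sph$ be the sphere spectrum, $\MU$ the complex cobordism spectrum, and $I\to\Sph$ the fiber of the unit map $\Sph\to\MU$.
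Since $\MU$ has only even-dimensional cells, $I$ has only odd-dimensional cells, finitely many in each dimension, starting in dimension $1$.
A map into a spectrum $Y$ has \emph{Adams--Novikov filtration} at least $s$ if it lifts to $I^{\wedge s}\wedge Y$.

\begin{definition}[vanishing curve]
  \label{dfn:nu}
  Let $\nu(n)$ be the least $s$ such that the map $I^{\wedge s}\to\Sph$ is null-homotopic on the $n$-skeleton.
\end{definition}

The function $\nu$ is non-decreasing, and $1\leq\nu(n)\leq n+1$.
Equivalently, $\nu(n)$ is the least $s$ such that, for every connective spectrum $Y$, all elements of filtration at least $s$ in $\pi_0Y,\ldots,\pi_nY$ vanish.
One direction is cellular approximation, and for the other take $Y$ to be the $n$-th suspension of the dual of the skeleton.
We need two known results.

\begin{theorem}[known bounds]
  \label{thm:known}
  \leavevmode
  \begin{itemize}
    \item[(i)] $\nu(n)=o(n)$.
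    \item[(ii)] For a prime $p\geq7$, the class $\beta_1\in\pi_{2p^2-2p-2}(\Sph)$ satisfies $\beta_1^{(p-1)^2}\neq0$. \qed
  \end{itemize}
\end{theorem}

Part (i) is the vanishing-curve form, due to Hopkins and Smith, of the nilpotence theorem \cite{DHS88}; see \cite{Hop08}, \cite[Section 3]{Mat18} and \cite[Appendix B]{BHS23}.\footnote{It is often stated one prime at a time. The integral form follows because at a prime $p$ one may replace $\MU$ by $\mathrm{BP}$, for which the fiber of the unit has no cells below dimension $2p-3$. So only finitely many primes matter for a given slope.}
Part (ii) follows from \cite{LeRa94}.
Every class in a positive stem has filtration at least $1$, and filtrations add under products.
So (ii) gives $\nu(2p^4)>(p-1)^2$, and therefore $\nu(n)=\Omega(\sqrt n)$.

\subsection{From Homology to Homotopy}
\label{sec:7.2}

The curve is a stable invariant, but sublevel sets are spaces.
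We pass from one to the other by doubling the range of dimensions in each step.
Set
\[
  \mu(d)=\sum\nolimits_{2^i<d}\nu(2^i).
\]
Then $\mu(d)=O(\nu(d)\log d)$, and $\mu(d)=o(d)$ by Theorem~\ref{thm:known}~(i).

\begin{lemma}[null-homotopy]
  \label{lem:null}
  Consider maps between finite simply connected complexes of dimension at most $d$ with torsion-free homology, each of which is zero on reduced homology.
  Any composition of $\mu(d)$ such maps is null-homotopic.
\end{lemma}
\begin{proof}
  We begin with a map $Y\to Y'$ between finite spectra with torsion-free homology that is zero on homology.
  It is rationally trivial and hence a torsion class.
  The group $[Y,\MU\wedge Y']$ is the $\MU$-homology of the smash product of $Y'$ with the dual of $Y$.
  The Atiyah--Hirzebruch spectral sequence for this group has no torsion and collapses, so the group is torsion-free.
  Hence $Y\to Y'$ lifts to $I\wedge Y'$, and a composition of $s$ such maps has filtration at least $s$.

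  \smallskip
  Now let $Y_0\to Y_1\to\ldots$ be as in the lemma.
  We may assume that each $Y_i$ has one cell for each generator of its homology \cite[Section 4.C]{Hat02}, and that the maps are cellular.
  They are then zero on reduced cellular chains.
  Suppose that any composition of $r$ of the maps is null-homotopic on the $(k-1)$-skeleton.
  This is true for $k=2$ and $r=0$.
  Write $\bar Y_i$ for the quotient of $Y_i$ by its $(k-1)$-skeleton, and set $s=\nu(k-2)$.

  The $\bar Y_i$ have torsion-free homology, and the induced maps are zero on it.
  So the stable map $\bar Y_0\to\bar Y_s$ lifts to $I^{\wedge s}\wedge\bar Y_s$.
  On the $(2k-2)$-skeleton, the lift lands in the smash product of $\bar Y_s$ with the $(k-2)$-skeleton of $I^{\wedge s}$.
  By the choice of $s$, the map $\bar Y_0\to\bar Y_s$ is stably null on the $(2k-2)$-skeleton.
  Since $\bar Y_s$ is $(k-1)$-connected, Freudenthal's theorem shows that it is also null there as a map of spaces.
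  By assumption, $Y_s\to Y_{s+r}$ factors through $\bar Y_s$ up to homotopy.
  So any composition of $r+\nu(k-2)$ maps is null-homotopic on the $(2k-2)$-skeleton.
  Applying this step for $k=2^i+1$, for all $i$ with $2^i<d$, proves the lemma.
\end{proof}

\subsection{From Homotopy to Balls}
\label{sec:7.3}

The next lemma is the classical cone argument \cite{PWZ61}; see \cite{RoSa72} for general position and regular neighborhoods.

\begin{lemma}[engulfing]
  \label{lem:engulfing}
  Let $U$ be an open piecewise linear $d$-manifold, and let $X\subseteq U$ be a regular neighborhood of a compact polyhedron $K$ of dimension $k\leq d-4$.
  If $X\to U$ is null-homotopic, then $X$ lies in the interior of a regular neighborhood $X'\subseteq U$ of a connected polyhedron of dimension at most $\max\{0,2k-d+3\}$.
\end{lemma}
\begin{proof}
  Extend the inclusion of $K$ to a map $F$ from the cone over $K$ to $U$, in general position.
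  Its singular set has dimension at most $2(k+1)-d$, so it lies in a subcone $\Sigma$ of dimension at most $\max\{0,2k-d+3\}$.
  The cone collapses to $\Sigma$, and $F$ is injective outside $\Sigma$, so the image of $F$ collapses to $F(\Sigma)$.
  A regular neighborhood of the image is therefore a regular neighborhood of $F(\Sigma)$.
  Its interior contains a small regular neighborhood of $K$, which an ambient isotopy of $U$ carries onto $X$.
\end{proof}

\begin{theorem}[the price of pure noise]
  \label{thm:noise}
  For $d\geq8$, we have $\sigma(d)\geq\nu(\lfloor d/4\rfloor-2)$.
  Furthermore,
  \[
    \sigma(d)=O\Bigl(\mu(d)\log\frac{d}{\mu(d)}\Bigr)\qquad\text{as }d\to\infty .
  \]
  In particular, $\sigma(d)$ is $\Omega(\sqrt d)$, $O(\nu(d)\log^2d)$ and $o(d)$.
\end{theorem}
\begin{proof}
  For the lower bound, set $n=\lfloor d/4\rfloor-2$ and $s=\nu(n)-1$.
  Let $Z_i$ be the $n$-skeleton of $I^{\wedge(s-i)}$.
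  We get cellular maps $Z_0\to Z_1\to\ldots\to Z_s=\Sph$, whose composition is not null-homotopic by the definition of $\nu$.
  The dimensions of the cells of $Z_i$ all have the parity of $s-i$, so the cellular boundaries and chain maps vanish.
  By Freudenthal's theorem, the $(n+2)$-nd suspension of this sequence is realized by spaces with cells of dimensions $n+2$ to $2n+2$, besides the vertex.
  Since $d\geq4n+8$, Lemma~\ref{lem:telescope} gives $\sigma(d)\geq s+1$.

  \smallskip
  For the upper bound, write $\mu=\mu(d)$ and let $d$ be so large that $\mu\leq d-4$.
  Let $f$ be as in the definition of $\sigma(d)$.
  By Lemma~\ref{lem:normal}, its inner complex is a direct sum of unit pairs of persistence at most $2\delta$.
  So each $M_t$ is simply connected with torsion-free homology, and $M_t\to M_{t+2\delta}$ is zero on reduced homology.
  By Lemma~\ref{lem:null}, the inclusion $M_t\to M_{t+2\mu\delta}$ is null-homotopic.
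  We will enclose any given $M_t$ in a ball, in two stages.

  \smallskip
  \emph{First we remove the highest dimensions.}
  Set $k=d-2-\mu$, let $s_j=t+2(d-1-j)\delta$ for $j\geq k$, and let $s_j=s_k$ for $j<k$.
  Let $D$ be spanned by
  \begin{itemize}
    \item the unit pairs whose lower cell has dimension $j\geq k$ and value at most $s_{j+1}$;
    \item the cells of value at most $s_k$ in the unit pairs whose lower cell has dimension less than $k$.
  \end{itemize}
  This subcomplex satisfies \eqref{eq:staircase}, and its homology is torsion-free and vanishes in dimensions $k$ and higher.
  By Propositions~\ref{prop:staircase} and \ref{prop:handles}~(iii), there is a cut $X$ between $M_t$ and $M_{t+2(\mu+1)\delta}$ that has only handles of index less than $k$.
  In a smooth triangulation, $X$ is a regular neighborhood of a polyhedron of codimension at least $\mu+3$.

  \smallskip
  \emph{Then we engulf.}
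  If $X\subseteq M_{t'}$, we apply Lemma~\ref{lem:engulfing} with $U$ the interior of $M_{t'+(2\mu+1)\delta}$.
  (If this level exceeds $b$, we stop and use the ball $M_b$.)
  Each application doubles the amount by which the codimension exceeds $3$.
  After $\lceil\log_2(d/\mu)\rceil$ applications, the polyhedron is a point and its neighborhood is a ball.
  The interior of this ball is diffeomorphic to $\Rspace^d$ \cite{Sta62}, so it contains a smooth ball around $M_t$.

  \smallskip
  We have found a smooth ball between $M_t$ and $M_{t+L}$, with $L=O(\mu\log(d/\mu))\,\delta$ independent of $t$.
  Choose one for each $t=u_i$.
  The region between two consecutive balls is a simply connected $h$-cobordism, so it needs no handles.
  Lemma~\ref{lem:assembly} now gives a function with two critical points within $L+2\eps$ of $f$.
  The remaining claims follow from Theorem~\ref{thm:known}, because $x\log(1/x)$ tends to zero with $x$.
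\end{proof}

\begin{remark}
  The lower bound does not use Theorem~\ref{thm:known}, so $\sigma(d)=o(d)$ implies $\nu(n)=o(n)$.
  The two statements are thus equivalent, and any improvement of the upper bound on $\sigma$ to a power of $d$ below $1$ would do the same for the vanishing curve.
\end{remark}

\section{Conclusion and Outlook}
\label{sec:9}

Cancellations in a Lefschetz complex and cancellations on a manifold differ for three reasons.
The fundamental group can prevent simplification at any scale.
So can torsion, which barcodes may miss but integral interleavings account for.
Higher homotopy accounts for the rest, and it costs a factor $\Theta(d)$.
We mention three directions that remain open.

\subsection{Low Dimensions and Fundamental Groups}
\label{sec:9.1}

Our upper bounds rely on the Whitney trick and say nothing for $d=3,4,5$.
For $d\geq6$ and levels that all carry the fundamental group of $M$, it is natural to ask for a version of \eqref{eq:main} over the group ring, with Whitehead torsion taken into account.

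\subsection{Exact Growth}
\label{sec:9.2}

For torsion-free functions, the best factor lies between about $d/14$ and $2d$, and we do not know the right constant.
For pure noise, the bounds in \eqref{eq:noise} leave a gap of $\log^2d$, besides the factor $4$ in the argument of $\nu$.
The true growth of $\nu$ is an open problem in homotopy theory \cite{Hop08}.
If it is $n^{1/2+o(1)}$, then $\sigma(d)=d^{1/2+o(1)}$.

\subsection{Algorithms}
\label{sec:9.3}

Our theorems assert that a simplified function exists, and we have not bounded the time needed to find it.
In the torsion-free case, $\Alg_\delta$ is read off the barcode.
It would be useful to know how hard it is to compute in general.

\end{document}
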